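\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TT}{\mathbb T}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Projective embedding of collapsing Calabi--Yau manifolds]{Projective embedding of collapsing Calabi--Yau manifolds: the sharp threshold for algebraic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

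\begin{document}

\begin{abstract}
We determine when projective embeddings approximate the Ricci-flat metrics along an arbitrary sequence of polarized Calabi--Yau manifolds of bounded degree. The Bergman metrics of level $k$ converge in $L^1$ if and only if $k/\mathrm{diam}^2\to\infty$. The same holds for Donaldson's balanced metrics, and no other choice of sections does better. For a maximal degeneration and a fixed large $k$, we show that every limit of the Bergman embeddings is a sum of toric varieties, up to a small fraction of its degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article takes up a question of J.~Sun \cite{Sun}. He described the limits of the Bergman embeddings of negatively curved K\"ahler--Einstein manifolds that degenerate to a normal crossing variety, and he asked about collapsing in other situations, notably the Ricci-flat one. In his setting the collapsing region has small volume. A Calabi--Yau manifold collapses everywhere at once.

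A \emph{polarized Calabi--Yau manifold} $(X,L)$ is a connected projective manifold of dimension $n$ with trivial canonical bundle, together with an ample line bundle. Let $\omega\in2\pi c_1(L)$ be the Ricci-flat metric, $D$ its diameter, and $\mu$ its volume form normalized to have mass one. An \emph{algebraic metric of level $k$} is a form
\[
\eta=\frac1k\,\ddb\log\sum_a|s_a|^2,
\]
where the $s_a$ are finitely many sections of $L^k$ with no common zero. When $L^k$ is very ample there are two canonical choices.
\begin{itemize}
\item The \emph{Bergman metric} comes from a basis that is orthonormal for $\mu$ and a Hermitian metric $h$ on $L$ with curvature $\omega$. This basis also defines the Bergman embedding $\Phi_k$ and the Bergman kernel $\rho_k=\sum|s_a|_h^2$.
\item The \emph{balanced metric} (the $\nu$-balanced metric of \cite{Don}) comes from a basis with
\[
\int_X\frac{s_a\bar s_b}{\sum_c|s_c|^2}\,d\mu=\frac{\delta_{ab}}{N_k},\qquad N_k=\dim H^0(X,L^k).
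\]
It exists and is unique \cite{BLY,Don}, and Donaldson's algorithm computes it.
\end{itemize}
For a fixed $X$, both converge to $\omega$ as $k\to\infty$. See \cite{Tian,Zel} for the first and \cite{Kel,BBGZ} for the second. When $X$ varies with bounded degree $L^n$ and bounded diameter, the Bergman embeddings are controlled by the theorem of Donaldson and S.~Sun \cite{DS}. This leaves a basic question: how large must $k$ be when the manifolds collapse?

Given a sequence $(X_j,L_j)$, we say that algebraic metrics $\eta_j$ on $X_j$ \emph{converge} if
\[
\int_{X_j}|\eta_j-\omega_j|_{\omega_j}\,d\mu_j\longrightarrow0 .
\]
By Lemma~\ref{lem-sigma}, this is equivalent to $\sigma(\eta_j)\to0$, where
\[
\sigma(\eta)=\int_X\Bigl|\frac{\eta^n}{\omega^n}-1\Bigr|\,d\mu\ \in[0,2]
\]
is the standard error in numerical work \cite{DKLR}.

\begin{theorem}\label{thm-main}
Let $(X_j,L_j)$ be any sequence of polarized Calabi--Yau manifolds of dimension $n$ with $L_j^n$ bounded, and let $k_j$ be integers such that $L_j^{k_j}$ is very ample. The following are equivalent.
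\begin{itemize}
\item[(a)] $k_j/D_j^2\to\infty$.
\item[(b)] The Bergman metrics of level $k_j$ converge.
\item[(c)] The balanced metrics of level $k_j$ converge.
\item[(d)] Some sequence of algebraic metrics of level $k_j$ converges.
\end{itemize}
When they hold, $\int|\rho_{k_j}/N_{k_j}-1|\,d\mu_j\to0$.
\end{theorem}

Below the threshold, the error is as large as it can be.

\begin{theorem}\label{thm-below}
In the same setting, suppose that $k_j/D_j^2\to0$. Then $\sigma(\eta_j)\to2$ for every sequence of algebraic metrics of level $k_j$. That is, $\eta_j^n$ and $\omega_j^n$ become mutually singular.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Nothing is assumed about the way $X_j$ degenerates. It may collapse to a space of any dimension, and at several scales.
\item In a collapsing polarized family $X_t$ over the punctured disc, $D^2$ is comparable to $|\log|t||$ by Li--Tosatti \cite{LT}. Condition (a) then reads $k/|\log|t||\to\infty$.
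\item Since (d) allows all sections, the threshold also constrains methods that optimize over algebraic metrics, such as \cite{HN}.
\end{itemize}
\end{remark}

Theorem~\ref{thm-below} suggests that the embedded manifold breaks into pieces when $k$ is fixed. We identify the pieces for maximal degenerations, namely those whose essential skeleton has dimension $n$. This is the Calabi--Yau counterpart of the two theorems of \cite{Sun}. By a \emph{toric cycle} we mean the push-forward of $(\C^*)^n$ by a map
\begin{equation}\label{e-toric}
u\longmapsto\Bigl[\sum_{m\in A}a_mu^me_m\Bigr],
\end{equation}
where $A\subset\Z^n$ is finite and affinely spans $\R^n$, the $a_m$ are positive, and the vectors $e_m$ are orthonormal. It is a multiple of a projective toric variety, and its degree is $n!\Vol(\conv A)$.

\begin{theorem}\label{thm-toric}
Let $(X_t,L)$ be a polarized maximal degeneration of Calabi--Yau manifolds. For each $\eps>0$ there are $c,C,k_0>0$ such that the following hold for every $k\ge k_0$.
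\begin{itemize}
\item[(a)] If the cycles $\Phi_{k}(X_{t_j})$ converge to $Y$ for some $t_j\to0$, then
\[
Y=Y'+\sum_\alpha Y_\alpha ,
\]
where $Y'$ is effective with $\deg Y'\le\eps\deg Y$, and each $Y_\alpha$ is a toric cycle of degree at most $C$. Moreover, $Y$ has at least $ck^n$ distinct irreducible components.
\item[(b)] For $|t|$ small, $\min_{X_t}\rho_k\le|t|^{c/k}$.
\end{itemize}
\end{theorem}

We do not describe $Y'$, and we do not prove that $Y$ is independent of the sequence. The convergence in Theorem~\ref{thm-main} is in $L^1$, and our proof gives no rate.

These results can be compared with those of Y.~Li \cite{Li2}. He used Bergman kernels to prove that the Ricci-flat \emph{potentials}, divided by $|\log|t||$, converge to a non-archimedean limit. For potentials, a level independent of $t$ gives a good approximation. Theorem~\ref{thm-below} shows that for the metrics it never does. Balanced metrics near maximal degenerations are studied in \cite{BHJMM,Bal}. For abelian varieties, the toric limits of theta embeddings are known; see \cite{WZ}. Theorem~\ref{thm-toric} depends on the recent proof of the metric SYZ conjecture by Li \cite{Li1,Li3} and Blum--Liu \cite{BL}. Theorems~\ref{thm-main} and \ref{thm-below} do not.

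A few words on the proofs. We cover most of $X_j$ by tube domains on which the volume form is nearly constant. This is a multi-parameter version of the computation in \cite{BJ}. As in \cite{LT}, degrees of subvarieties then bound the metric on average. These bounds show that $X_j$ is non-collapsed at the scale $1/D_j$ at most points. Above the threshold, (b) follows by Tian's peak sections. For (c) we use the equality case of Jensen's inequality, in the spirit of the local Morse inequalities of \cite{Ber}. At the threshold, a good approximation would map a long flat tube isometrically into projective space, and Calabi's diastasis \cite{Cal} rules this out. When $k$ and $D$ both stay bounded we use an argument of Hulin \cite{Hul} instead.

Section~\ref{sec-setup} constructs the tubes. Section~\ref{sec-outline} reduces Theorem~\ref{thm-main} to Theorem~\ref{thm-below} and three intermediate theorems. These are proved in Sections~\ref{sec-reg}, \ref{sec-above} and \ref{sec-below}. Section~\ref{sec-toric} proves Theorem~\ref{thm-toric}.

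\section{Setting-up}\label{sec-setup}

Fix $n$ and $V$, and assume $L^n\le V$ throughout. By \cite{KM}, only finitely many Hilbert polynomials occur, and a fixed power of $L$ is very ample. Hence $N_k=(1+O(1/k))k^nL^n/n!$ uniformly. Also, $c_2(X)\cdot L^{n-2}$ is bounded, so Chern--Weil theory gives
\begin{equation}\label{e-c2}
\int_X|\Rm|^2d\mu\le C .
\end{equation}
The volume of $X$ is bounded above and below, and Bishop's inequality gives $D\ge c>0$.

Constants $c,C$ are positive and independent of $j$, and we often omit the index $j$. Convergence in measure refers to $\mu_j$. We normalize $\omega_{FS}=\ddb\log|Z|^2$.

\subsection*{Two lemmas on algebraic metrics}

\begin{lemma}\label{lem-sigma}
For algebraic metrics $\eta_j$, the following are equivalent: $\eta_j$ converges; $\eta_j^n/\omega_j^n\to1$ in measure; $\sigma(\eta_j)\to0$.
\end{lemma}

\begin{proof}
The first condition implies the second. The forms $\eta$ and $\omega$ are cohomologous, so
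\begin{equation}\label{e-sigma}
\sigma(\eta)=2\int(1-\eta^n/\omega^n)_+\,d\mu .
\end{equation}
Thus the second implies the third.

Suppose that $\sigma(\eta_j)\to0$. Let $A\ge G$ be the arithmetic and geometric means of the eigenvalues of $\eta$ with respect to $\omega$. Then $G\to1$ in $L^1$. Since $\int A\,d\mu=1$, also $A\to1$ in $L^1$. So all eigenvalues tend to $1$ in measure. They lie between $0$ and $nA$, so they converge in $L^1$.
\end{proof}

The next lemma needs no bound on the dimension of the target.

\begin{lemma}\label{lem-kernel}
Let $W'\Subset W\subset\C^n$ be bounded convex domains. Let $\Phi_j$ be holomorphic maps from $W$ to projective spaces such that the forms $\theta_j=\Phi_j^*\omega_{FS}$ have bounded mass. After passing to a subsequence, there are holomorphic lifts $f_j$ of $\Phi_j$ on $W'$ such that the kernels $\langle f_j(z),f_j(z')\rangle$ converge locally uniformly to a kernel $K(z,z')$, and:
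\begin{itemize}
\item[(i)] $K(z,z)$ vanishes only on a proper analytic subset. We have $\theta_j\to\ddb\log K(z,z)$ as currents, and smoothly outside this subset.
\item[(ii)] If the limit current is a smooth form, then $K(z,z)>0$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
The $\theta_j$ have potentials $u_j$ that are bounded in $L^1(W')$. To see this, take the Newtonian potential $v_j$ of a cut-off of $\tr\theta_j$. The closed form $\theta_j-\ddb v_j$ has harmonic coefficients near $\overline{W'}$, with uniform bounds, so it has a bounded potential on $W'$.

Since $W'$ is convex, $u_j=\log|f_j|^2$ for a suitable lift $f_j$. The $u_j$ are plurisubharmonic, hence locally bounded above. Montel's theorem gives $K$, and then $u_j\to\log K(z,z)$ in $L^1_{loc}$. By the Cauchy--Schwarz inequality, $K(z,z)=0$ exactly when $K(z,\cdot)\equiv0$. This proves (i). In (ii), the plurisubharmonic function $\log K(z,z)$ has smooth Laplacian, so it is smooth.
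\end{proof}

\subsection*{A covering by tubes}

For an open convex set $P\subset\R^n$, let $\TT=(P+i\R^n)/2\pi i\Z^n$, with coordinates $w_1,\dots,w_n$. Averages over $\TT$ are taken with respect to Lebesgue measure.

\begin{proposition}\label{prop-tubes}
Let $(X_j,L_j)$ be a sequence as above, and let $\eps>0$. After passing to a subsequence, there is a constant $C$ with the following property. Outside a set of measure $\eps$, each $X_j$ is covered by the images of at most $C$ holomorphic maps $F:\TT\to X_j$. Each $F$ is at most $C$-to-one and comes with numbers $\ell_1\ge\dots\ge\ell_n\ge1/C$ such that:
\begin{itemize}
\item[(i)] $\prod_a(-\ell_a/C,\ell_a/C)\subset P\subset\prod_a(-\ell_a,\ell_a)$.
\item[(ii)] The density of $F^*\mu$ is within a factor $C$ of $(\ell_1\cdots\ell_n)^{-1}$.
\item[(iii)] If $\eta\in2\pi c_1(L)$ is smooth and semipositive, then the coefficient $\eta_{a\bar a}$ of $F^*\eta$ has average at most $C/\ell_a$.
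\item[(iv)] There are an integer $1\le q\le C$ and a rational function $f$ on $X_j$, whose level divisors have $L$-degree at most $C$, such that $\bigl|\log|f\circ F|-q\operatorname{Re}w_1\bigr|\le C$.
\end{itemize}
The sets $P$ and the numbers $\ell_a$ depend on $j$.
\end{proposition}

\begin{proof}
\emph{Step 1: a toroidal family.} Embed the $X_j$ by a fixed power of $L_j$. Along a subsequence they define points $b_j$ of one Hilbert scheme. Choose a subsequence whose Zariski closure $B$ is irreducible and of least dimension. Then each proper closed subset of $B$ contains $b_j$ for only finitely many $j$.

Let $\mathcal X\to B$ be the component of the universal family that dominates $B$. By semicontinuity, there is a dense open set $B^\circ$ over which the family $\mathcal X^\circ$ is smooth and has a nowhere vanishing relative $n$-form $\Omega$.

We apply weak toroidalization (\cite[Theorem 2.1]{AK}, \cite[Theorem 1.1]{ADK}). It gives smooth modifications $\mathcal X'\to\mathcal X$ and $B'\to B$ with simple normal crossing boundaries, such that $\mathcal X'\to B'$ is a toroidal morphism and the complement of the boundary of $\mathcal X'$ embeds as an open subset of $\mathcal X^\circ$. We may regard the $b_j$ as points of $B'$ converging to some $b_\infty$.

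Let $p\in\mathcal X'$ lie over $b_\infty$. Choose rational functions $z_i$ such that the $d\log z_i$ form a basis of logarithmic $1$-forms at $p$, where each $z_i$ either defines a boundary component or is a unit. Choose functions $t_\beta$ at $b_\infty$ in the same way. Each $t_\beta$ is a unit times a monomial in the boundary coordinates, and the $d\log t_\beta$ are independent at $p$.

We now simplify these expressions. Replacing the $t_\beta$ by independent monomials in them, we arrange that their nonzero exponent vectors are independent. We remove the corresponding units by multiplying the boundary coordinates by rational powers of these units. The remaining $t_\beta$ can be taken among the non-boundary coordinates. Finally we centre the non-boundary coordinates at $p$ and rescale. The result is a system of coordinates near the closed polydisc of radius $e$ with three properties:
\begin{itemize}
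\item each $z_i$ is an algebraic function, equal to a rational function times a holomorphic unit;
\item away from $\{\prod z_i=0\}$, the fibres are unions of components of the level sets of a fixed collection of independent monomials;
\item on these level sets, $\Omega$ is a unit times a fixed monomial times the invariant $n$-form.
\end{itemize}

Finitely many of the unit polydiscs cover the fibre over $b_j$ for large $j$. So, up to a null set, $X_j$ is covered by boundedly many pieces of the form
\[
z=z^{(j)}\exp(Mw),\qquad x=\operatorname{Re}w\in Q=\{(Mx)_i<\beta_i\ \text{for all }i\}.
\]
Here $M$ is a fixed integer matrix of rank $n$, and $w\in\C^n/2\pi i\Z^n$. The parametrization extends injectively over $Q^+=\{(Mx)_i<\beta_i+1\}$. There the density of $\mu$ is comparable to $c_je^{-\nu_0(x)}$, for a fixed integral linear form $\nu_0$ and some $c_j>0$. After passing to a subsequence, we discard the pieces whose measure tends to zero, and assume that the others have measure bounded below.

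\emph{Step 2: truncation.} The set $Q^+$ has finite measure and contains a uniform neighbourhood of $Q$. Therefore the sublevel sets of $\nu_0$ in $Q$ are bounded. Translate $x$ so that $\inf_Q\nu_0=0$. Dilating from a minimum point gives
\[
\Vol(Q\cap\{\nu_0<s\})\le s^n\Vol(Q\cap\{\nu_0<1\})\qquad(s\ge1).
\]
So the part over $Q\cap\{\nu_0\ge R\}$ has measure at most $CR^ne^{-R}$. Fix $R$ so that these parts have total measure below $\eps/2$, and put
\[
P=Q^+\cap\{-1<\nu_0<R+1\}.
\]
This is a bounded polytope that contains a ball of fixed radius. Over it the density of $\mu$ is comparable to $1/\Vol(P)$.

\emph{Step 3: coordinates.} The facets of $P$ are defined by a fixed finite set of nonzero integral forms $\nu$. Let $\ell_\nu$ be the length of the interval $\nu(P)$, and move the centroid of $P$ to the origin. Then
\[
(n+1)^{-1}S\subset P\subset S,\qquad S=\{|\nu|<\ell_\nu\text{ for all }\nu\}.
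\]
Choose $\nu_1,\dots,\nu_n$ among these forms to maximize $|\det(\nu_a/\ell_{\nu_a})|$. By Cramer's rule, $S$ contains $\{|\nu_a|<\ell_{\nu_a}/n,\ 1\le a\le n\}$.

Let $q=|\det(\nu_a)|$. Take $\nu_a(w)/q$ as new coordinates, and put $\ell_a=\ell_{\nu_a}/q$, in decreasing order. The parametrization $F$ is still $2\pi i\Z^n$-periodic, and it has bounded multiplicity. This gives (i) and (ii). Up to an additive constant, $\nu_1(x)$ is the logarithm of the modulus of a monomial in $z$. This gives (iv), with $f$ a constant multiple of a fixed rational function on $\mathcal X$.

For (iii), fix all the coordinates except $w_a$. The resulting annulus lies in a translate of a fixed one-parameter subgroup in the coordinates $z$. These coordinates are algebraic, so the images of all such annuli form a semialgebraic family. Each image therefore lies in an algebraic curve in $X_j$ of bounded degree. Hence the $F^*\eta$-area of the annulus is at most $C$. Integrating over the other coordinates gives (iii).
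\end{proof}

For $0<\tau<1$, let $\TT_\tau$ be the part of $\TT$ over $(1-\tau)P$. It has relative volume at least $1-n\tau$. By (i) and convexity,
\begin{equation}\label{e-room}
w\in\TT_\tau,\quad|\operatorname{Re}v_a|<\tau\ell_a/C\ \text{ for all }a\quad\Longrightarrow\quad w+v\in\TT .
\end{equation}
We will also use that the $F^*\omega$-length of a vector $v$ satisfies
\begin{equation}\label{e-length}
|v|\le C\sum_a|v_a|\,\omega_{a\bar a}^{1/2}.
\end{equation}

The following lemma adapts the diameter bounds of \cite{LT}.

\begin{lemma}\label{lem-diam}
For each of the tubes, $C^{-1}D^2\le\ell_1\le CD^2$.
\end{lemma}

\begin{proof}
For the upper bound we may assume that $\ell_1$ is large, since $D\ge c$. Let $u$ be the function $\log|f|/(q\ell_1)$ on $X$, truncated to $[-1,1]$. By (i), (ii) and (iv), each of the sets $\{u>c\}$ and $\{u<-c\}$ has measure at least $c$. So the variance of $u$ is bounded below. Integration along the fibres of $f$ gives
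\[
\int|\nabla u|^2d\mu\le\frac C{\ell_1^2}\int_{\{|\log|f||<q\ell_1\}}\frac{i\,df\wedge d\bar f}{|f|^2}\wedge\omega^{n-1}\le\frac C{\ell_1}.
\]
The indeterminacy locus of $f$ has real codimension at least four, so $u\in W^{1,2}$. The first eigenvalue of the Laplacian is at least $c/D^2$ by \cite{LY}. Hence $\ell_1\le CD^2$.

For the lower bound, join two random points of the convex set $P+i(0,2\pi)^n$ by a segment. A random point of this segment has density at most $2^{2n}$ times the uniform density. By \eqref{e-length} and (iii), the average length is at most
\[
C\sum_a(\ell_a+2\pi)\ell_a^{-1/2}\le C\ell_1^{1/2}.
\]
So some ball $B(x,r)$ with $r=C\ell_1^{1/2}$ has measure at least $c$. Choose $y$ at distance $d\ge D/2$ from $x$. If $d>r$, the Bishop--Gromov inequality at $y$ gives
\[
c\le\mu(B(x,r))\le1-\Bigl(\frac{d-r}{d+r}\Bigr)^{2n}\le\frac{4nr}d .
\]
Whether or not $d>r$, we obtain $D\le Cr$.
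\end{proof}

\section{Outline of the proof of Theorem~\ref{thm-main}}\label{sec-outline}

For $x\in X$, let $r(x)$ be the supremum of those $r$ for which, on $B(x,r)$, we have $|\Rm|\le r^{-2}$ and the injectivity radius is at least $r$. We need three intermediate results.

\begin{theorem}\label{thm-reg}
For every $\eps>0$ there is $s=s(n,V,\eps)>0$ such that
\[
\mu\{x:\ r(x)<s/D\}\le\eps
\]
on every polarized Calabi--Yau manifold of dimension $n$ with $L^n\le V$.
\end{theorem}

\begin{theorem}\label{thm-above}
Suppose that $k_j\to\infty$ and that $\sqrt{k_j}\,r(\cdot)\to\infty$ in measure. Then the Bergman metrics and the balanced metrics of level $k_j$ converge, and $\rho_{k_j}/N_{k_j}\to1$ in $L^1$.
\end{theorem}

\begin{theorem}\label{thm-critical}
Suppose that $k_j/D_j^2$ has a finite positive limit. Then no sequence of algebraic metrics of level $k_j$ converges.
\end{theorem}

We postpone their proofs and deduce Theorem~\ref{thm-main}. If (a) holds, then $k_j\to\infty$, and Theorem~\ref{thm-reg} verifies the other hypothesis of Theorem~\ref{thm-above}. This gives (b), (c) and the statement about $\rho_k$. Each of (b) and (c) implies (d).

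If (a) fails, then $k_j/D_j^2$ has a finite limit along a subsequence. Theorem~\ref{thm-below} excludes (d) when the limit is zero, and Theorem~\ref{thm-critical} excludes it otherwise. This completes the proof of Theorem~\ref{thm-main}.

\section{Proof of Theorem~\ref{thm-reg}}\label{sec-reg}

We first show that there is $v=v(n,V,\eps)>0$ such that
\begin{equation}\label{e-noncollapse}
\Vol B(x,1/D)\ge vD^{-2n}
\end{equation}
outside a set of measure $\eps/2$. It suffices to find such a $v$ along a subsequence of any given sequence. We apply Proposition~\ref{prop-tubes} with $\eps/4$ and work in one tube. Put
\[
s_a=(\ell_a/\ell_1)^{1/2}\le1 .
\]
Fix a small $\tau$. By \eqref{e-room}, there is $\delta\in(0,1)$ such that the polydisc $\Delta=\{|\zeta_a|<\delta s_a\}$ satisfies $\TT_\tau+\Delta\subset\TT$.

By \eqref{e-length} and Proposition~\ref{prop-tubes}(iii), the average of $d(F(w),F(w+\zeta))$ over $(w,\zeta)\in\TT_\tau\times\Delta$ is at most
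\[
C\sum_as_a\ell_a^{-1/2}\le C\ell_1^{-1/2}.
\]
Apply Markov's inequality twice. Outside a set of $w$ of relative volume $\tau$, the map $F$ sends at least half of $w+\Delta$ into $B(F(w),C_\tau\ell_1^{-1/2})$. By Proposition~\ref{prop-tubes}(ii), this ball has volume at least
\[
c_\tau\prod_a\frac{s_a^2}{\ell_a}=c_\tau\ell_1^{-n}.
\]
Lemma~\ref{lem-diam} and the Bishop--Gromov inequality now give \eqref{e-noncollapse} at $x=F(w)$. The excluded points of all the tubes have total measure $O(\tau)$, which is below $\eps/4$ for small $\tau$.

We next use the following consequence of \cite{And,CC}; a quantitative version is in \cite{CN}. Given $v,\tau'>0$, there is $s>0$ such that, in a complete Ricci-flat $2n$-manifold with $\Vol B(x,1)\ge v$, the set $B(x,1)\cap\{r<s\}$ has volume at most $\tau'$.

Take a maximal $(1/D)$-separated subset of the set where \eqref{e-noncollapse} holds. It has at most $(2D)^{2n}\Vol(X)/v$ points, and the balls of radius $1/D$ around them cover that set. After rescaling, the result just quoted shows that each ball meets $\{r<s/D\}$ in volume at most $\tau'D^{-2n}$. Therefore
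\[
\mu\{r<s/D\}\le\eps/2+4^n\tau'/v ,
\]
and it remains to take $\tau'$ small. \qed

\section{Proof of Theorem~\ref{thm-above}}\label{sec-above}

In this section, distances and the volume form $dV$ refer to the metric $k\omega$. Thus
\begin{equation}\label{e-rr}
\frac1{N_k}\int_XdV\longrightarrow(2\pi)^n .
\end{equation}
Choose sets $G_j$ with $\mu_j(G_j)\to1$ on which $\sqrt{k_j}\,r\to\infty$ uniformly. For any $x_j\in G_j$, the pointed K\"ahler manifolds $(X_j,k_j\omega_j,x_j)$ converge smoothly to $(\C^n,\ddb|z|^2,0)$. On larger and larger balls we may then choose holomorphic coordinates converging to $z$, and frames of $L^k$ whose squared norms converge smoothly to $e^{-|z|^2}$. On $\C^n$ we have $\int e^{-|z|^2}dV=(2\pi)^n$.

\subsection{The Bergman metrics}

This is the peak section argument of \cite{Tian,DS}. Compute the Bergman kernel with respect to $dV$. Sections of norm one subconverge to elements of the Fock space of norm at most one. So the upper limit of the kernel is at most $(2\pi)^{-n}$, locally uniformly on $\C^n$.

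For the reverse inequality, cut off a reproducing kernel of the Fock space at a large radius, and correct it by H\"ormander's estimate. The constant in this estimate is uniform, because $L^k$ has curvature $k\omega$ and the Ricci curvature is zero.

The two-variable kernels are locally bounded and holomorphic in $(z,\bar z')$, so the convergence to $(2\pi)^{-n}$ is smooth. The Bergman metric is $\omega+k^{-1}\ddb\log\rho_k$. Its difference from $\omega$ therefore tends to zero uniformly on $G_j$, and Lemma~\ref{lem-sigma} shows that it converges.

By \eqref{e-rr}, $\rho_k/N_k\to1$ on $G_j$. This function is nonnegative with mean one, so it tends to $1$ in $L^1$.

\subsection{The balanced metrics}

Let $\eta$ be the balanced metric, and let $f$ be a local lift of the balanced embedding. Put
\[
b(x,y)=\frac{|\langle f(y),f(x)\rangle|^2}{|f(x)|^2|f(y)|^2}.
\]
The balancing condition gives $\int b(x,y)\,d\mu(y)=1/N_k$ for all $x$. By \eqref{e-rr},
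\begin{equation}\label{e-bal}
\int_Xb(x,y)\,dV(y)\longrightarrow(2\pi)^n .
\end{equation}

Let $\mathbf E$ denote the mean for the Gaussian measure $(2\pi)^{-n}e^{-|z|^2}dV$ on $\C^n$. By averaging the Green functions of the balls centred at $0$, we obtain a positive, radial, lower semicontinuous function $\Gamma$ such that
\begin{equation}\label{e-green}
\mathbf Eu-u(0)=\int\Gamma\,\tr(\ddb u)\,dV
\end{equation}
for subharmonic $u$. The choice $u=|z|^2$ shows that $\int\Gamma\,dV=1$. Regard $\Gamma$ as a function of the distance from $0$, and define on $X_j$
\[
A_j(x)=\int_X\Gamma(d(x,y))\,\tr_\omega\eta(y)\,dV(y).
\]
Bishop's inequality for spheres gives $\int\Gamma(d(x,y))\,dV(x)\le1$. Since $\eta$ and $\omega$ are cohomologous,
\begin{equation}\label{e-mean}
\int A_j\,d\mu\le\int\tr_\omega\eta\,d\mu=n .
\end{equation}

\begin{lemma}
Suppose that $x_j\in G_j$ and $A_j(x_j)\to a<\infty$. Then $a\ge n$. If $a=n$, then $|\eta_j-\omega_j|_{\omega_j}(x_j)\to0$.
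\end{lemma}

\begin{proof}
We may pass to subsequences. Since $\Gamma$ is bounded below on compact sets, the forms $k_j\eta_j$ have locally bounded mass on $\C^n$. They subconverge to a current $\theta$ with $\int\Gamma\tr\theta\,dV\le a$.

Apply Lemma~\ref{lem-kernel} on each ball. There $\theta=\ddb u$ with $u=\log K(z,z)$. The Green potential of $\tr\theta$ is finite at $0$, so $K(0,0)>0$. The functions $b(x_j,\cdot)$ converge almost everywhere to
\[
b(z)=\frac{|K(z,0)|^2}{K(z,z)K(0,0)} .
\]
This function does not depend on the lifts, so it is defined on all of $\C^n$.

The function $\log|K(z,0)|^2$ is subharmonic. Hence the mean of $\log b$ over a sphere centred at $0$ is at least $u(0)$ minus the mean of $u$. Averaging over the radius as in \eqref{e-green} gives $\mathbf E\log b\ge-a$. On the other hand, \eqref{e-bal} and Fatou's lemma give $\mathbf E(be^{|z|^2})\le1$. By Jensen's inequality,
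\[
0\ \ge\ \log\mathbf E\bigl(be^{|z|^2}\bigr)\ \ge\ \mathbf E\log b+n\ \ge\ n-a .
\]
So $a\ge n$. If $a=n$, equality holds throughout, and $b=e^{-|z|^2}$. Near $0$ we then have $\theta=-\ddb\log b=\ddb|z|^2$. The convergence is smooth there, because $K(0,0)>0$.
\end{proof}

The lemma gives $\inf_{G_j}A_j\ge n-o(1)$. Together with \eqref{e-mean} and $A_j\ge0$, this shows that $A_j\to n$ in measure. The second part of the lemma then gives $|\eta_j-\omega_j|\to0$ in measure. By Lemma~\ref{lem-sigma}, $\eta_j$ converges. \qed

\section{Proof of Theorems~\ref{thm-below} and \ref{thm-critical}}\label{sec-below}

Let $S_R=\{|\operatorname{Re}\zeta|<R\}/2\pi i\Z$. If $\Psi:S_R\to\C^N$ is holomorphic, the Fourier series of $\Psi'$ has no constant term. Comparing the integrals of $|e^{m\zeta}|^2$ for $m\neq0$ gives
\begin{equation}\label{e-fourier}
\int_{S_1}|\Psi'|^2\le e^{-2(R-1)}\int_{S_R}|\Psi'|^2\qquad(R\ge1).
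\end{equation}
Both theorems rest on this inequality.

\subsection{Below the threshold}

\begin{lemma}\label{lem-neck}
For each $R\ge1$ there is $\delta_R>0$, independent of $N$, with the following property. If $\Phi:S_{R+1}\to\CP^N$ is holomorphic with area $\alpha\le\delta_R$, then its area on $S_1$ is at most $4e^{-2(R-1)}\alpha$.
\end{lemma}

\begin{proof}
Take a sequence of such maps with areas tending to zero. Apply Lemma~\ref{lem-kernel} on a rectangle containing a closed fundamental domain of $S_R$. The function $\log K(z,z)$ is harmonic, so $K(z,z')=g(z)\overline{g(z')}$ with $g$ nowhere zero. Hence the diameter of the image of $S_R$ tends to zero.

For small $\delta_R$, the image of $S_R$ therefore lies in a ball of an affine chart where $\omega_{FS}$ is within a factor $2$ of the Euclidean metric. Now apply \eqref{e-fourier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-below}]
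By \eqref{e-sigma}, we must show that $\eta^n/\omega^n\to0$ in measure. It suffices to prove this on each tube of Proposition~\ref{prop-tubes}. Lemma~\ref{lem-diam} gives $k/\ell_1\to0$, and in particular $\ell_1\to\infty$.

For $w\in\TT$, write $w+S_R$ for the annulus through $w$ in the direction $w_1$. Fix $R$ and $\tau$. By \eqref{e-room}, $w+S_{R+1}\subset\TT$ for $w\in\TT_\tau$ and large $j$. By Proposition~\ref{prop-tubes}(iii), outside a set of $w$ of relative volume $O(\tau)$ we have
\[
\int_{w+S_{R+1}}kF^*\eta\le\frac{CRk}{\tau\ell_1}.
\]
The right side is eventually below $\delta_R$. For these $w$, Lemma~\ref{lem-neck} gives
\[
\int_{w+S_1}\ell_1F^*\eta\le C\tau^{-1}Re^{-2R}.
\]
Averaging over $w$, we find that the upper limit of the average of $\min(1,\ell_1\eta_{1\bar1})$ over $\TT$ is at most $C(\tau+\tau^{-1}Re^{-2R})$. Let $R\to\infty$ and then $\tau\to0$. We conclude that $\ell_1\eta_{1\bar1}\to0$ in measure.

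The functions $\ell_a\eta_{a\bar a}$ have bounded averages. By Hadamard's inequality and Proposition~\ref{prop-tubes}(ii),
\[
\frac{\eta^n}{\omega^n}\le C\prod_a\ell_a\eta_{a\bar a}\longrightarrow0\quad\text{in measure}.\qedhere
\]
\end{proof}

\subsection{At the threshold: the case $k_j\to\infty$}

We turn to Theorem~\ref{thm-critical}. Suppose that $\eta_j$ converges, and put $\theta_j=k_j\eta_j=\Phi_j^*\omega_{FS}$. After passing to a subsequence, either $k_j\to\infty$ or $k_j$ is constant. We treat the first case here.

\subsubsection*{Step 1: the curvature of $\theta_j$ tends to zero in measure}
Given $\eps$, take $s$ from Theorem~\ref{thm-reg} and consider the balls $B(x,s/2D)$. By volume doubling, averaging over these balls is a uniformly bounded operator on $L^1(\mu)$. So there are sets $G_j$ of measure at least $1-3\eps$ on which:
\begin{itemize}
\item $r(x)\ge s/D$;
\item the average of $|\Rm(\omega)|^2$ over the ball is at most $C/\eps$, by \eqref{e-c2};
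\item the average of $|\eta-\omega|$ over the ball tends to zero uniformly.
\end{itemize}
Let $x_j\in G_j$. In the metric $k\omega$, the radii of the balls have a positive limit. The balls subconverge smoothly, and the limit is flat because $k\to\infty$. In holomorphic coordinates near $x_j$, the forms $\theta_j$ converge to this flat metric in $L^1$. By Lemma~\ref{lem-kernel}(ii) they converge smoothly. So the curvature of $\theta_j$ tends to zero uniformly on $G_j$.

\subsubsection*{Step 2: a flat limit on a long tube}
Take one tube from Proposition~\ref{prop-tubes}, with $\eps=1/2$. By Lemma~\ref{lem-diam}, $\ell_1$ is comparable to $k$. Let $s_a=(\ell_a/\ell_1)^{1/2}$, so that $s_1=1$. For $w^0\in\TT_{1/2}$, use the coordinates
\[
w_a=w^0_a+s_a\zeta_a .
\]
Let $\Delta_\delta\subset\C^{n-1}$ be the polydisc of radius $\delta$. By \eqref{e-room}, there is $\delta>0$ such that, for each fixed $R$ and all large $j$, these coordinates are defined on $S_{R+1}\times\Delta_{2\delta}$.

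By Proposition~\ref{prop-tubes}(ii), the form $(k\omega)^n$ is comparable to Lebesgue measure in $\zeta$. By (iii), the trace of $\theta_j$ in these coordinates has bounded average over $w^0$. Markov's inequality, Lemma~\ref{lem-sigma} and Step 1 allow us to choose $w^0=w^0_j$ so that:
\begin{itemize}
\item $\theta_j$ has mass at most $C_1R$ on $S_{R+1}\times\Delta_{2\delta}$, and at most $C_1$ on $S_1\times\Delta_{2\delta}$;
\item on $S_{R+1}\times\Delta_{2\delta}$, in Lebesgue measure, $\eta^n/\omega^n\to1$ and the curvature of $\theta_j$ tends to $0$.
\end{itemize}
Here and in Step 3, the constants $c_i,C_i$ do not depend on $R$.

Apply Lemma~\ref{lem-kernel} with
\[
W'=\{|\operatorname{Re}\zeta_1|<R,\ |\operatorname{Im}\zeta_1|<2\pi\}\times\Delta_\delta .
\]
On the connected open set where $K(\zeta,\zeta)>0$, the limit $\theta=\ddb\log K(\zeta,\zeta)$ is a flat K\"ahler metric with $\det\theta\ge c_1$.

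Let $\zeta^+$ be obtained from $\zeta$ by adding $2\pi i$ to $\zeta_1$. The vectors $f_j(\zeta^+)$ and $f_j(\zeta)$ are proportional. In the limit this gives
\begin{equation}\label{e-period}
K(\zeta^+,\zeta')K(\zeta,\zeta'')=K(\zeta,\zeta')K(\zeta^+,\zeta'').
\end{equation}

\subsubsection*{Step 3: the flat coordinates are periodic}
This step follows Calabi \cite{Cal}. Near a point $\zeta^0$ with $K(\zeta^0,\zeta^0)>0$, choose holomorphic flat coordinates $\Psi$ with $\Psi(\zeta^0)=0$. Then $\theta=\ddb|\Psi|^2$, and polarization gives
\[
K(\zeta,\zeta')=g(\zeta)\overline{g(\zeta')}\exp\langle\Psi(\zeta),\Psi(\zeta')\rangle
\]
near $(\zeta^0,\zeta^0)$, with $g$ holomorphic and nowhere zero. Consider the meromorphic map on $W'$ defined by
\[
\xi(\zeta)=\frac{\partial_{\bar\zeta'}K(\zeta,\zeta')}{K(\zeta,\zeta')}\bigg|_{\zeta'=\zeta^0}.
\]
Near $\zeta^0$ it differs from $\Psi$ by an invertible affine transformation. So $\Psi$ extends meromorphically to $W'$. By \eqref{e-period}, it is periodic in $\zeta_1$.

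For $\zeta'$ near $\zeta^0$, the function $\exp\langle\Psi(\cdot),\Psi(\zeta')\rangle$ is a constant multiple of $K(\cdot,\zeta')/K(\cdot,\zeta^0)$. It is thus meromorphic on $W'$, so its exponent has no poles. Hence $\Psi$ is a holomorphic map $S_R\times\Delta_\delta\to\C^n$. By analytic continuation, $\theta=\ddb|\Psi|^2$ wherever $K(\zeta,\zeta)>0$. Step 2 now gives
\[
|\det d\Psi|^2\ge c_1,\qquad\int_{S_1\times\Delta_\delta}|d\Psi|^2\le C_2,\qquad\int_{S_R\times\Delta_\delta}|d\Psi|^2\le C_2R .
\]
The second bound shows that $|d\Psi|\le C_3$ on half of $S_1\times\Delta_\delta$. On that half, the first bound gives $|\partial\Psi/\partial\zeta_1|\ge c_2$. By \eqref{e-fourier} and the third bound,
\[
c_3\le\int_{S_1\times\Delta_\delta}\Bigl|\frac{\partial\Psi}{\partial\zeta_1}\Bigr|^2\le C_2Re^{-2(R-1)} .
\]
This is false for large $R$.

\subsection{At the threshold: the case of constant $k$}

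Now $D_j$ is bounded. By \cite{DS}, a subsequence of $X_j$ converges to a normal projective variety $X_\infty$, and the metrics converge smoothly on its smooth locus to a metric $\omega_\infty$ of finite volume. The parallel $n$-forms of unit length subconverge there to a holomorphic form $\Omega$ of unit length.

We may assume that all the $\Phi_j$ map to one projective space. By Lemma~\ref{lem-kernel}(ii), $\theta_j\to k\omega_\infty$ smoothly on the smooth locus. So $\Phi_j$ subconverges there to a holomorphic map $\Phi$ with $\Phi^*\omega_{FS}=k\omega_\infty$. Since $X_\infty$ is normal and projective, $\Phi$ is rational.

We finish as in \cite{Hul}. Let $f$ be a local lift of $\Phi$ near a point $z^0$, and write $\Omega=g\,dz_1\wedge\dots\wedge dz_n$. Polarizing the Monge--Amp\`ere equation gives
\[
\det\bigl(\partial_{z_a}\partial_{\bar z'_b}\log\langle f(z),f(z')\rangle\bigr)=c\,g(z)\overline{g(z')}.
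\]
Set $z'=z^0$. The rational functions $\xi_b=\langle f,\partial_bf(z^0)\rangle/\langle f,f(z^0)\rangle$ then satisfy
\[
d\xi_1\wedge\dots\wedge d\xi_n=c'\,\Omega,\qquad c'\ne0 .
\]
So $\xi$ is a dominant rational map to $\C^n$, and the left side has infinite $L^2$ norm. The right side has finite $L^2$ norm. This contradiction completes the proof of Theorem~\ref{thm-critical}. \qed

\section{Bergman embeddings at a fixed level}\label{sec-toric}

\subsection{The generic region}

After a base change, the family has a semistable model with simple normal crossing central fibre. Put $T=|\log|t||$. Each $n$-dimensional face of the essential skeleton corresponds to a point of the model, near which there are coordinates with $z_0\cdots z_n=t$ and a frame $\mathbf e$ of $L$. The map
\[
\Log(z)=T^{-1}(\log|z_1|,\dots,\log|z_n|)
\]
exhibits part of $X_t$ as a torus bundle over the open face, which we regard as a simplex in $\R^n$. We use the following form of the metric SYZ theorem; see in particular \cite[Section 2]{Li3}.

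\begin{theorem}[Li \cite{Li1,Li2,Li3}, Blum--Liu \cite{BL}]\label{thm-li}
There are an open subset $U$ of full measure in the union of these open faces and a smooth function $\varphi$ on $U$ with
\[
\nabla^2\varphi>0,\qquad n!\int_U\det\nabla^2\varphi=L^n,
\]
such that the following hold uniformly over compact subsets of $U$ as $t\to0$. For a suitable normalization of $h_t$,
\[
|\mathbf e|_{h_t}=e^{-T(\varphi\circ\Log+o(1))},
\]
and $\omega_t$ is comparable to $T^{-1}\sum_{a\ge1}i\,d\log z_a\wedge d\log\bar z_a$.
\end{theorem}

\subsection{Almost orthonormal functionals}

Fix concentric balls $B_s$ in $U$, with $B_{6r}\Subset U$. We fix $k$ and let $t\to0$. The constants $c,C$ are independent of $k$, while $\delta>0$ and the terms $o(\cdot)$ may depend on it.

For $m\in\Z^n$, let $c_m$ be the maximum of $\langle m,x\rangle-k\varphi(x)$ on $\overline{B}_{5r}$, and let $x_m$ be the point where it is attained. Put
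\[
d_m(x)=c_m-\langle m,x\rangle+k\varphi(x),\qquad p_m=e^{-Tc_m}z^m\mathbf e^k .
\]
Then $|p_m|_h=e^{-T(d_m\circ\Log+o(1))}$, uniformly in $m$. On $B_{4r}$ we have
\begin{equation}\label{e-dm}
d_m(x)\ge ck|x-x_m|^2,\qquad d_m(x)\ge r|m|-Ck .
\end{equation}
By the second bound, each sum over $m$ below is controlled by its largest term, up to a factor $e^{o(T)}$. Call $m$ \emph{inner} if $x_m\in B_{2r}$. In that case $m=k\nabla\varphi(x_m)$ and $d_m(x)\le Ck|x-x_m|^2$.

Over $B_{6r}$, each $s\in H^0(X_t,L^k)$ has a Laurent expansion $s=\sum\lambda_m(s)p_m$. Apply Parseval's identity on the tori, and integrate over the ball of radius $1/T$ around $x_m$. This gives $\|\lambda_m\|\le e^{o(T)}$, uniformly in $m$.

\begin{lemma}\label{lem-orth}
For inner $m$ we have $\|\lambda_m\|=e^{o(T)}$. The Gram matrix of the functionals $\lambda_m/\|\lambda_m\|$, with $m$ inner, tends to the identity.
\end{lemma}

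\begin{proof}
Let $\chi$ be a cut-off function of $\Log$ that equals $1$ over $B_{3r}$ and is supported over $B_{4r}$. For inner $m$, let $s_m$ be the orthogonal projection of $\chi p_m$ to $H^0(X_t,L^k)$. By \eqref{e-dm}, $d_m$ is bounded below by a positive number where $d\chi\neq0$. H\"ormander's estimate therefore gives
\[
\|s_m-\chi p_m\|=O(e^{-\delta T}).
\]
Since $d_m$ has minimum $0$ at $x_m$, both $\|s_m\|$ and $n_m=\int\chi|p_m|_h^2\,d\mu$ are $e^{o(T)}$.

If $m'\ne m$, then $x_{m'}\ne x_m$. By \eqref{e-dm}, the function $d_m+d_{m'}$ has a positive lower bound on $B_{4r}$ that is independent of $m'$. After decreasing $\delta$, we obtain $\langle s_m,s_{m'}\rangle=O(e^{-\delta T})$ for distinct inner $m,m'$. We also obtain, for every section $s$,
\[
\langle s,s_m\rangle=\langle s,\chi p_m\rangle=n_m\lambda_m(s)+O(e^{-\delta T})\|s\| .
\]
So $\lambda_m$ is exponentially close to $\langle\cdot,s_m\rangle/n_m$, and both claims follow.
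\end{proof}

\subsection{Proof of Theorem~\ref{thm-toric}}

Let $k$ be large and $x\in B_{3r/2}$. A lattice point $m$ nearest to $k\nabla\varphi(x)$ is inner and has $d_m(x)\le C/k$. Every $m$ that is not inner has $d_m(x)\ge ckr^2$.

The Bergman embedding sends $z$ to evaluation at $z$, which is the functional $\sum p_m(z)\lambda_m$. Over $B_{3r/2}$, it therefore equals
\begin{equation}\label{e-ev}
\sum_{m\text{ inner}}p_m(z)\lambda_m
\end{equation}
up to an exponentially small relative error. By Lemma~\ref{lem-orth},
\begin{equation}\label{e-rho}
\rho_k(z)=\exp\Bigl(-2T\bigl(\min_md_m(\Log z)+o(1)\bigr)\Bigr).
\end{equation}
The inner points $x_m$ are $(c/k)$-separated. By \eqref{e-dm}, some $x\in B_r$ therefore has $\min_md_m(x)\ge c/k$. With \eqref{e-rho}, this proves (b).

For (a), consider the convex piecewise affine function
\[
\psi_t(x)=\max_{m\text{ inner}}\bigl(\langle m,x\rangle-c_m+T^{-1}\log\|\lambda_m\|\bigr).
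\]
For small $|t|$ we have $|\psi_t/k-\varphi|\le C/k^2$ on $B_{3r/2}$. Call $v$ a \emph{vertex} if the lattice polytope $\partial\psi_t(v)$ has dimension $n$. The real Monge--Amp\`ere measure is weakly continuous under uniform convergence. So, for large $k$ and small $|t|$,
\begin{equation}\label{e-ma}
\sum_{\text{vertices }v\in B_r}\Vol\partial\psi_t(v)\ge(1-\eps/2)\,k^n\int_{B_r}\det\nabla^2\varphi .
\end{equation}

The given orthonormal bases identify the dual of $H^0(X_t,L^k)$ with $\C^{N_k}$. Pass to a subsequence of $t_j$ along which:
\begin{itemize}
\item the list of polytopes $\partial\psi_t(v)$, for vertices $v\in B_r$, is constant;
\item for any two of these vertices, $T|v-v'|$ is bounded or tends to infinity;
\item the vectors $\lambda_m/\|\lambda_m\|$ converge to orthonormal vectors $e_m$;
\item at each point $z_v=\exp(Tv)$, the norms of the terms of \eqref{e-ev}, divided by the largest one, converge to numbers $a_m\in[0,1]$.
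\end{itemize}
Call $v$ and $v'$ equivalent if $T|v-v'|$ is bounded. For a vertex $v$, let $A_v=\{m:a_m>0\}$.

By \eqref{e-ev}, the maps $u\mapsto\Phi_k(z_v\cdot u)$ converge locally uniformly on $(\C^*)^n$ to the map \eqref{e-toric} with $A=A_v$. The convex hull of $A_v$ contains $\partial\psi_t(v)$. Each $m\in A_v$ has $d_m(v)\le C/k$, hence $|m-k\nabla\varphi(v)|\le C$. So this toric cycle has degree at most $C$.

Equivalent vertices have the same set $A_v$, and their polytopes have disjoint interiors. Thus the degree $n!\Vol(\conv A_v)$ is at least $n!$ times the contribution of the whole equivalence class to \eqref{e-ma}. For inequivalent vertices and a compact set $E\subset(\C^*)^n$, the sets $z_v\cdot E$ are eventually disjoint. It follows that $Y$ dominates, as a current, the sum of one toric cycle for each class.

By Vitali's covering theorem and Theorem~\ref{thm-li}, we can choose finitely many such balls $B_r$, with disjoint closures, that carry a fraction $1-\eps/2$ of $\int_U\det\nabla^2\varphi$. Their toric cycles come from disjoint parts of $X_t$, so $Y$ dominates the sum of all of them. By \eqref{e-ma}, this sum has degree at least $(1-\eps)k^nL^n=(1-\eps)\deg Y$.

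It remains to count components. Since $A_v$ affinely spans $\R^n$, it determines $Tv$ up to a bounded error. In a single ball, different classes therefore have different sets $A_v$, and their toric varieties have different linear spans. By \eqref{e-ma} and the bound on the degrees, there are at least $ck^n$ classes. This proves (a). \qed

\end{document}
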